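\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\title{Sets without orthonormal bases and quadratic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, up to an error of vanishing measure, all measurable sets of lines in $\R^n$ or $\CC^n$ that contain no orthonormal basis. The cone on which a traceless quadratic form is negative is such a set. We show that in high dimensions there is no other obstruction at any fixed positive density: every set without an orthonormal basis lies in one of these cones after a part of measure $o(1)$ is removed. In particular, a set carrying an isotropic measure of bounded density contains an orthonormal basis. As an application, we solve asymptotically the problem of how much of a complex Hilbert space can be colored according to the Kochen--Specker rules: the largest colorable fraction tends to $1-1/e$. The main ingredient is an absorption theorem, which holds for arbitrary sets of positive density and is proved by means of frame functions with values in an abelian group.
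\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many extremal problems on the sphere ask for the size and the shape of measurable sets that avoid a given configuration. For configurations with a fixed number of points, see, e.g., \cite{CS,GL}. In this paper the forbidden configuration is a whole orthonormal basis, so its size grows with the dimension.

Let $\F$ be $\R$ or $\CC$, and let $\sigma$ be the uniform probability measure on the space $\PP(\F^n)$ of lines, each of which we identify with a unit vector spanning it. We call $A\subset\PP(\F^n)$ \emph{basis-free} if it contains no $n$ pairwise orthogonal lines. Every orthonormal basis satisfies $\sum_i\langle Qx_i,x_i\rangle=\Tr Q$, so each \emph{quadratic cone}
\begin{equation}\label{eq:cone}
\mathcal C_Q=\{x:\ \langle Qx,x\rangle<0\},\qquad Q=Q^*,\quad \Tr Q=0,
\end{equation}
is basis-free. Our main result is the converse: uniformly over measurable basis-free sets $A$,
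\begin{equation}\label{eq:main}
\inf_Q\,\sigma(A\setminus\mathcal C_Q)\longrightarrow0\qquad\text{as } n\to\infty .
\end{equation}
It bears on the two problems discussed next.

\subsection{Sets avoiding orthonormal bases}
Averaging over a random basis shows that a basis-free set has measure at most $1-\frac1n$. In the real case, Zakharov \cite{Z} replaced this bound by an absolute constant, which his argument gives as roughly $1-10^{-6}$. For the sphere in $\R^3$, see \cite{CDMVZ}. Zakharov chooses basis vectors one at a time until a subspace of bounded dimension is left, and finishes by averaging. The last step requires the set to fill almost all of that subspace.

In contrast, \eqref{eq:main} applies to sets of arbitrarily small fixed measure and identifies the reason why such a set can fail to contain a basis. For example, in high dimensions every set of measure $0.01$ that is invariant under permutations and sign changes of the coordinates contains an orthonormal basis.

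\subsection{Kochen--Specker colorings}
A \emph{partial Kochen--Specker coloring} is a pair of disjoint measurable sets $A_0,A_1\subset\PP(\F^n)$, where $A_0$ is basis-free and $A_1$ contains no two orthogonal lines. For $n\ge3$ these sets cannot cover all lines \cite{KS}, and one may ask how large $\sigma(A_0\cup A_1)$ can be. Appleby \cite{A} studied this question in $\R^3$. Granstr\"om \cite{Gr} extended his coloring,
\begin{equation}\label{eq:coloring}
A_0=\{x:\ |\langle x,e_1\rangle|^2<1/n\},\qquad A_1=\{x:\ |\langle x,e_1\rangle|^2>1/2\},
\end{equation}
to all real dimensions. She left open both the sharp upper bound and the complex case. In $\CC^n$, the coloring \eqref{eq:coloring} covers a fraction that tends to $1-1/e$; see Bengtsson \cite{B} and Simmons \cite{S}. We prove that this is asymptotically optimal.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts about the Radon transform and quadratic forms. In Section \ref{sec:absorb} we show that a set of positive density can absorb most lines (Theorem \ref{thm:absorb}). Section \ref{sec:hyper} controls the mass and the anisotropy of a function under restriction to a hyperplane. In Section \ref{sec:main} we prove \eqref{eq:main} (Theorem \ref{thm:main}) and deduce the statements on isotropic measures and symmetric sets. Section \ref{sec:KS} treats the coloring problem (Theorem \ref{thm:KS}).

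Several ideas are borrowed. The descent through hyperplanes, with each new vector chosen where the quadratic part of a Radon transform has a favorable sign, is due to Zakharov \cite{Z}. The absorbing method comes from the work of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} on perfect matchings in hypergraphs. In that theory one distinguishes space barriers from divisibility barriers \cite{KM}. The cones \eqref{eq:cone} play the role of the former, and Section \ref{sec:absorb} shows that the latter do not occur here.

\section{Notation and preliminaries}\label{sec:prelim}

For a subspace $V$ of dimension $k$, we denote by $\sigma_V$ the uniform probability measure on $\PP(V)$. Functions on $\PP(V)$ are real-valued, and $\|\cdot\|$ is the norm of $L^2(\sigma_V)$. The symbol $\oplus$ always denotes an orthogonal sum, and $C$ denotes absolute constants.

Given a set $A$ of lines, a subspace is \emph{good} if it has an orthonormal basis in $A$. The zero subspace is good. A subspace $U\perp x$ \emph{absorbs} the line $x$ if both $U$ and $U\oplus x$ are good. If $A$ is a countable union of compact sets, then so is the set of good subspaces of any given dimension. Every measurable set has a subset of this kind with the same measure.

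\subsection{The Radon transform}
For $k\ge2$ we have $L^2(\sigma_V)=\bigoplus_{l\ge0}H_l(V)$, where $H_l$ consists of the spherical harmonics of degree $2l$ if $\F=\R$, and of bidegree $(l,l)$ if $\F=\CC$ (see, e.g., \cite{DGS}). We write $f_l$ for the component of $f$ in $H_l$. In both cases
\[
\dim H_1\le k^2,\qquad \dim H_2\ge k^4/24 .
\]
The space $H_1$ consists of the functions $q(x)=\langle Qx,x\rangle$ with $Q$ self-adjoint and traceless, and
\begin{equation}\label{eq:norm}
\|q\|^2=\frac{2\Tr Q^2}{k(k+2)}\quad(\F=\R),\qquad \|q\|^2=\frac{\Tr Q^2}{k(k+1)}\quad(\F=\CC).
\end{equation}
A measure $\mu$ is \emph{isotropic} if $\int xx^*\,d\mu(x)$ is a multiple of the identity. Thus $f\,d\sigma_V$ is isotropic exactly when $f_1=0$.

The Radon transform $Rf(x)$ is the mean of $f$ over $\PP(x^\perp)$, where the orthogonal complement is taken in $V$. By the Funk--Hecke formula, $R$ acts on $H_l$ as multiplication by
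\[
(-1)^l\prod_{i=1}^l\frac{2i-1}{k+2i-3}\quad(\F=\R),\qquad (-1)^l\prod_{i=1}^l\frac{i}{k+i-2}\quad(\F=\CC).
\]
Consequently,
\begin{equation}\label{eq:radon}
\|Rf-f_0\|\le\frac{\|f\|}{k-1},\qquad \Big\|Rf-f_0+\frac{f_1}{k-1}\Big\|\le\frac{4\|f\|}{k^2}.
\end{equation}
The first estimate implies that random orthogonal subspaces are almost independent.

\begin{lemma}\label{lem:indep}
Let $U\perp Z$ be uniformly random subspaces of $\F^n$ of dimensions $j$ and $s$, where $j+s<n$. For any Borel function $g$ with $|g|\le1$,
\[
\big\|\EE[g(U)\mid Z]-\EE g(U)\big\|_{L^2}\le\frac{js}{n-j-s}.
\]
In particular, if $U_1,\dots,U_L$ are uniformly random mutually orthogonal $j$-dimensional subspaces and $|g_i|\le1$, then
\[
\EE\prod_i g_i(U_i)=\prod_i\EE g_i(U_i)+O_{j,L}(1/n).
\]
\end{lemma}

\begin{proof}
Let $f\in L^2(\sigma)$, and build $U$ by adding one random orthogonal line at a time. By \eqref{eq:radon}, each addition changes the mean of $f$ over the orthogonal complement by at most $\|f\|/(n-j)$ in $L^2$. Hence, for a random line $x\perp U$, the operator $f\mapsto\EE[f(x)\mid U]-\EE f(x)$ has norm at most $j/(n-j)$. Its adjoint gives the case $s=1$. The general case follows by building $Z$ one line at a time. For the product formula, condition on $U_1,\dots,U_{L-1}$ and use induction on $L$.
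\end{proof}

\subsection{Quadratic forms}
We use two facts about a nonzero polynomial $P$ of degree two in a standard Gaussian vector. Hypercontractivity gives $\|P\|_4\le3\|P\|_2$ \cite[Chapter 5]{J}, and the inequality of Carbery and Wright \cite{CW} gives $\Pr(|P|\le s\|P\|_2)\le C\sqrt s$.

\begin{lemma}\label{lem:quad}
For every nonzero $q\in H_1(V)$ and $s>0$,
\[
\|q\|_4\le3\|q\|\qquad\text{and}\qquad\sigma_V\big(|q|\le s\|q\|\big)\le C\sqrt s .
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $V$ and put $P=|g|^2q(g/|g|)$. The two factors are independent. The first inequality follows from $\EE|g|^8\ge(\EE|g|^4)^2$. For the second, note that $|g|^2\le2\EE|g|^2$ with probability at least $\frac12$. On this event, $|q|\le s\|q\|$ implies $|P|\le2s\|P\|_2$.
\end{proof}

\section{Sets of positive density absorb most lines}\label{sec:absorb}

The next theorem assumes nothing about the set except its measure.

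\begin{theorem}\label{thm:absorb}
For all $\rho,\eta\in(0,1)$ there is an integer $J$ with the following property. Let $n>J$, and let $A\subset\PP(\F^n)$ be a countable union of compact sets with $\sigma(A)\ge\rho$. Then there is $j\in\{1,\dots,J\}$ such that, for all $x$ outside a set of measure at most $\eta$, a uniformly random $j$-dimensional subspace of $x^\perp$ absorbs $x$ with probability at least $1/J$.
\end{theorem}

The proof has three ingredients: a random set of lines that describes the limit $n\to\infty$, an abelian group that records the obstructions to absorption, and a divisibility property of frame functions.

\subsection{An invariant random set of lines}
Let $K$ be the field of real algebraic numbers. Let $E$ be the space of finitely supported sequences over $K$ if $\F=\R$, and over $K(i)$ if $\F=\CC$. It carries the standard inner product and the standard basis $e_1,e_2,\dots$. Let $G$ be the group of linear isometries of $E$ that fix all but finitely many $e_i$. Both $E$ and $G$ are countable. Positive elements of $K$ have square roots, so the Gram--Schmidt process is available, and every isometry between finite-dimensional subspaces extends to an element of $G$. All subspaces of $E$ below are finite-dimensional.

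Consider a sequence of sets $A$ as in Theorem \ref{thm:absorb} whose dimensions $n$ tend to infinity. For each of them, take a Haar random isometry $g$ of $\F^n$ and form the random set
\begin{equation}\label{eq:sample}
\{\ell:\ \ell\text{ is a line of $E$ in }\operatorname{span}(e_1,\dots,e_n),\ g(\F\ell)\in A\}.
\end{equation}
The subsets of a countable set form a compact metrizable space in the product topology. Along a subsequence, therefore, the sets \eqref{eq:sample} converge in distribution to a random set $\cA$ of lines of $E$. The law of $\cA$ is $G$-invariant. By \eqref{eq:radon}, there is $\rho'\ge\rho$ such that
\begin{equation}\label{eq:pairs}
\Pr(x\in\cA)=\rho',\qquad\Pr(x,y\in\cA)=\rho'^2\qquad\text{for all lines }x\perp y .
\end{equation}
For subspaces of $E$, the words ``good'' and ``absorbs'' refer to $\cA$. All events considered below are countable Boolean combinations of the events $\{\ell\in\cA\}$.

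We will use the following remark twice. If events $\mathcal G_0,\dots,\mathcal G_r$ are exchangeable, then
\begin{equation}\label{eq:exch}
\Pr(\mathcal G_0\text{ occurs and none of }\mathcal G_1,\dots,\mathcal G_r\text{ does})\le\frac1{r+1}.
\end{equation}

\begin{lemma}\label{lem:move}
Almost surely, the following statements hold.
\begin{enumerate}
\item[(a)] Some $e_i$ belongs to $\cA$, and $\cA$ contains a line orthogonal to any given subspace.
\item[(b)] Suppose that $N$ is orthogonal to $Y=Y_1+\dots+Y_s$ and that all $Y_i\oplus N$ are good. Then for every subspace $Z$ there is $N'\perp Y+Z$ such that all $Y_i\oplus N'$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
By countability, it is enough to treat fixed subspaces. By \eqref{eq:pairs} and Chebyshev's inequality, any fixed infinite orthonormal sequence meets $\cA$ almost surely. This gives (a).

For (b), let $N_0=N$, and choose mutually orthogonal subspaces $N_1,N_2,\dots$ of the same dimension, all orthogonal to $Y+Z+N$. Each finite permutation of the $N_t$ is realized by an element of $G$ that fixes $Y$ pointwise. Hence the events ``all $Y_i\oplus N_t$ are good'', $t\ge0$, are exchangeable. Let $r\to\infty$ in \eqref{eq:exch}.
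\end{proof}

Call a subspace $V$ \emph{completable} if $V\oplus N$ is good for some $N\perp V$.

\begin{lemma}\label{lem:complete}
Almost surely, every subspace is completable.
\end{lemma}

\begin{proof}
A subspace of a completable space is completable. By Lemma \ref{lem:move}(b), so is the orthogonal sum of two completable spaces. It is therefore enough to consider lines. Let $S$ consist of $0$ and of all vectors that span completable lines. Then $S$ is closed under scalar multiplication and under sums of orthogonal vectors.

We claim that $u+v\in S$ whenever $u,v\in S$ and $\langle u,v\rangle$ is real. If $\langle u,v\rangle=t>0$, take a unit vector $z\perp u,v$ from $\cA$. The vectors $u+\sqrt t\,z$ and $v-\sqrt t\,z$ lie in $S$ and are orthogonal, so $u+v\in S$.

Now let $\langle u,v\rangle=-t<0$ and $p=u+v\ne0$. Take orthonormal vectors $z_1,\dots,z_r\perp u,v$ from $\cA$. The vectors $u+\sqrt t\,z_i$ and $v+\sqrt t\,z_i$ are orthogonal, so $p+2\sqrt t\,z_i\in S$. These $r$ vectors have positive pairwise inner products. By the first case, their average $p+2\sqrt t\,\bar z$ lies in $S$, where $\bar z=\frac1r\sum z_i$. Likewise $p-2\sqrt t\,\bar z\in S$. The inner product of the last two vectors is $|p|^2-4t/r$, which is positive for large $r$. Hence $p\in S$, and the claim is proved.

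Fix an orthonormal pair $e,e'$ and put $\Pi=Ke+Ke'$. By the claim, $S\cap\Pi$ is almost surely a $K$-subspace of $\Pi$. As $\ell$ runs over the infinitely many $K$-lines in $\Pi$, the events $\{S\cap\Pi=\ell\}$ are disjoint and equally likely, so they have probability zero. Thus, almost surely, $e\in S$ implies $e'\in S$ for all orthonormal pairs. By Lemma \ref{lem:move}(a), $S=E$.
\end{proof}

\subsection{The group of obstructions}
Write $V\sim V'$ if there is $N\perp V+V'$ such that both $V\oplus N$ and $V'\oplus N$ are good. We call $N$ a \emph{witness}. The dimensions of $V$ and $V'$ may differ.

\begin{lemma}\label{lem:group}
Almost surely, $\sim$ is an equivalence relation, and its classes $c(V)$ form an abelian group $\Gamma$ with
\[
c(V\oplus W)=c(V)+c(W).
\]
A line $x$ is absorbed by some subspace if and only if $c(x)=0$. Moreover, for every $\varepsilon>0$ there is $r$ such that, for any fixed orthonormal vectors $y,z_1,\dots,z_r$,
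\begin{equation}\label{eq:tight}
\Pr\big(c(y)\in\{c(z_1),\dots,c(z_r)\}\big)\ge1-\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
The relation is symmetric, and it is reflexive by Lemma \ref{lem:complete}. By Lemma \ref{lem:move}(b), a witness can be chosen orthogonal to any given subspace.

Suppose $V\sim V'$ and $V'\sim V''$. Choose witnesses $N$ and $N'$ orthogonal to each other and to $V+V'+V''$. Both $N\oplus V'$ and $N'\oplus V'$ are good. Applying Lemma \ref{lem:move}(b) to move $V'$, we obtain $\widetilde V$, orthogonal to all of these spaces, such that $N\oplus\widetilde V$ and $N'\oplus\widetilde V$ are good. Then
\[
(V\oplus N)\oplus(N'\oplus\widetilde V)\qquad\text{and}\qquad(V''\oplus N')\oplus(N\oplus\widetilde V)
\]
are good, so $N\oplus N'\oplus\widetilde V$ witnesses $V\sim V''$.

If $V\oplus N$ is good, we may move $V$ while keeping $N$ fixed. Hence each class has a representative orthogonal to any given subspace, and we define addition by taking orthogonal representatives. It is well defined, because a sum of suitably orthogonal witnesses is a witness. It is clearly commutative and associative. Good spaces are equivalent to the zero space, so inverses exist by Lemma \ref{lem:complete}. The relation $x\sim0$ says exactly that some subspace absorbs $x$.

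To prove \eqref{eq:tight}, use Lemma \ref{lem:complete} to choose fixed subspaces $N_1,\dots,N_s\perp y$ such that, with probability at least $1-\varepsilon/2$, one of the spaces $y\oplus N_t$ is good. By invariance, $s$ can be taken independent of $y$, and we may assume that all $z_i$ are orthogonal to all $N_t$. If $y\oplus N_t$ and $z_i\oplus N_t$ are both good, then $y\sim z_i$. By \eqref{eq:exch}, the probability in \eqref{eq:tight} is at least $1-\varepsilon/2-s/(r+1)$.
\end{proof}

\subsection{Frame functions with values in a group}
Let $E_0\subset E$ be the $K$-space of real vectors. The next lemma is deterministic. It is related to the theorem of Harding, Jager and Smith \cite{HJS} that the lattice of closed subspaces of an infinite-dimensional Hilbert space has no nontrivial measure with values in a finite abelian group. Since \eqref{eq:tight} gives finiteness only with high probability, we need an identity that involves a bounded number of vectors.

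\begin{lemma}\label{lem:frame}
Let $c$ be an even function from the unit vectors of $E_0$ to an abelian group. Assume that, for orthonormal $x,y$, the sum $c(x)+c(y)$ depends only on their span. For mutually orthogonal $u,v,w\in E_0$ with $|u|,|v|\le\frac12$ and $|u+v+w|=1$, put
\[
b(u,v;w)=\sum_{s,s'=\pm1}ss'\,c(su+s'v+w).
\]
\begin{enumerate}
\item[(a)] The value $b(u,v)=b(u,v;w)$ does not depend on $w$, and $b(u,v)=M\,b(u,v/M)$ for every positive integer $M$.
\item[(b)] If $b$ vanishes identically, then $c$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a standard observation on orthogonally additive maps (cf.\ \cite{R}). Let $\beta$ be an odd function on the ball of radius $\frac12$ in $E_0$, or in the orthogonal complement of a vector in $E_0$. Suppose $\beta(v_1+v_2)=\beta(v_1)+\beta(v_2)$ whenever $v_1\perp v_2$ and $|v_1+v_2|\le\frac12$. For positive rationals $s,t$ with $s+t\le1$, choose $v'\perp v$ with $|v'|^2=st|v|^2$. Then $sv+v'\perp tv-v'$, and so
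\[
\beta((s+t)v)=\beta(sv+v')+\beta(tv-v')=\beta(sv)+\beta(tv).
\]
It follows that
\begin{equation}\label{eq:div}
\beta(v)=M\beta(v/M).
\end{equation}

(a) Fix $u$ and $v$, and let $w,w'$ be two admissible vectors. Suppose first that
\begin{equation}\label{eq:link}
\langle w,w'\rangle=|v|^2-|u|^2 .
\end{equation}
For any signs $s,s'$, the vectors $a=su+\frac12(w+w')$ and $a'=s'v+\frac12(w-w')$ are orthogonal and have length $1/\sqrt2$. Comparing two orthonormal bases of their span gives
\[
c(su+s'v+w)+c(su-s'v+w')=c(\sqrt2\,a)+c(\sqrt2\,a').
\]
Multiply by $ss'$ and sum over the signs. Each term on the right depends on only one sign, so $b(u,v;w)-b(u,v;w')=0$.

The right side of \eqref{eq:link} equals $\kappa|w|^2$ with $|\kappa|\le\frac12$. If $w\perp w'$, choose $z\perp u,v,w,w'$ so that $w''=\kappa(w+w')+z$ has length $|w|$. Both pairs $w,w''$ and $w',w''$ satisfy \eqref{eq:link}, so again $b(u,v;w)=b(u,v;w')$. Any two admissible vectors are orthogonal to a third one, and therefore $b$ does not depend on $w$.

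The function $b(u,\cdot)$ is odd. For mutually orthogonal $u,v_1,v_2,w$, telescoping gives
\[
b(u,v_1+v_2;w)=b(u,v_2;w+v_1)+b(u,v_1;w-v_2).
\]
Thus \eqref{eq:div} applies to $b(u,\cdot)$.

(b) For $a\perp v$ with $|v|\le\frac12$ and $|a+v|=1$, put $d(a,v)=c(a+v)-c(a-v)$. We have
\[
b(u,v;w)=d(w+u,v)-d(w-u,v).
\]
Hence $d(a,v)=d(a',v)$ whenever $|a-a'|\le1$. Any two admissible vectors $a,a'$ are joined by finitely many such steps, for instance by rotations through at most $30^\circ$ in a plane containing both. So $d(a,v)=d(v)$ does not depend on $a$.

Since $c$ is even, $d(-a,v)=-d(a,v)$, which gives $2d(v)=0$. The function $d$ is odd, and it is orthogonally additive by the same telescoping as in (a). By \eqref{eq:div}, $d(v)=2d(v/2)=0$. This means that $c(x)=c(x')$ whenever $|x-x'|\le1$, so $c$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
Suppose that for some $\rho,\eta$ there is a counterexample for every $J$. Form the random set $\cA$ from this sequence, and let $c$ and $\Gamma$ be as in Lemma \ref{lem:group}. Almost surely, the restriction of $c$ to real unit vectors satisfies the hypothesis of Lemma \ref{lem:frame}.

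We show that $b(u,v)=0$ almost surely, for fixed $u$ and $v$. Let $\varepsilon>0$, and fix a real unit vector $w_0\perp u,v$. Take orthonormal vectors $z_1,\dots,z_r\perp u,v,w_0$, with $r$ as in \eqref{eq:tight}, and consider the random finite set
\[
D=\{c(z_{i_1})-c(z_{i_2})-c(z_{i_3})+c(z_{i_4}):\ 1\le i_1,i_2,i_3,i_4\le r\}\subset\Gamma .
\]
Computing $b$ with $w$ parallel to $w_0$, we obtain
\begin{equation}\label{eq:inD}
\Pr\big(b(u,v/M)\in D\big)\ge1-4\varepsilon\qquad\text{for every }M\ge1 .
\end{equation}

For any finite subset $D$ of an abelian group, $\{t!\,\gamma:\gamma\in D\}\cap D\subset\{0\}$ for all large $t$. Indeed, if $\gamma$ has finite order, then $t!\,\gamma$ is eventually zero. Otherwise the elements $t!\,\gamma$ are distinct and eventually leave $D$. We can therefore fix $M=t!$ so that this inclusion holds with probability at least $1-\varepsilon$. Apply \eqref{eq:inD} with $1$ and with $M$, and recall that $b(u,v)=M\,b(u,v/M)$. This gives $\Pr(b(u,v)\ne0)\le9\varepsilon$, and $\varepsilon$ was arbitrary.

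There are countably many pairs $u,v$, so $b$ vanishes identically almost surely. By Lemma \ref{lem:frame}(b), $c$ is constant on real unit vectors. Some $e_i$ lies in $\cA$ and thus has $c(e_i)=0$. We conclude that, almost surely, $e_1$ is absorbed by some subspace $U$.

It remains to return to finite dimensions. Adding to $U$ a line of $\cA$ orthogonal to $U\oplus e_1$ produces an absorber of dimension one higher. Hence there is $j\ge1$ such that $e_1$ has an absorber of dimension $j$ with probability greater than $1-\eta/2$. This event is a countable union of cylinder events, each stating that a specified basis of $U$ and a specified basis of $U\oplus e_1$ lie in $\cA$. Choose finitely many of them, say $I$, whose union still has probability greater than $1-\eta/2$.

Far enough along the subsequence, the same bound holds for the random sets \eqref{eq:sample}. Condition on the line $x=ge_1$. By Markov's inequality, for $x$ outside a set of measure at most $\eta$, the union has conditional probability at least $\frac12$. One of the $I$ events then has conditional probability at least $1/(2I)$. Given $x$, the subspace spanned by $gU$ is uniformly distributed among the $j$-dimensional subspaces of $x^\perp$. Once $J\ge\max\{j,2I\}$, this contradicts the choice of the counterexample.
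\end{proof}

\section{Restriction to a hyperplane}\label{sec:hyper}

When the density of $A$ is small, it is not enough to keep that density from falling during the descent. We must also keep $A$ from drifting into a quadratic cone. To this end, fix a Borel function $\varphi:\PP(\F^n)\to[0,1]$ and define its \emph{anisotropy} on a subspace $V$ by
\[
\alpha(V)=\big\|(\varphi|_{\PP(V)})_1\big\|^2 .
\]

\begin{lemma}\label{lem:half}
For every $\varepsilon\in(0,1)$ there are $\lambda\ge1$ and $\theta>0$ with the following property. If $\varphi\le\one_A$, $\int\varphi\,d\sigma_V\ge\varepsilon/2$ and $\alpha(V)\le1/\lambda$, then
\[
\sigma_V(A\cap\{q\ge0\})\ge\theta\qquad\text{for all }q\in H_1(V).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quad}, there is $s=s(\varepsilon)\in(0,1)$ such that $\sigma_V(|q|\le s)\le\varepsilon/4$ whenever $\|q\|=1$. Put $\lambda=(8/(s\varepsilon))^2$ and $\theta=(s\varepsilon/16)^2$. The case $q=0$ is trivial, so let $\|q\|=1$. Then $\int\varphi|q|\ge s\varepsilon/4$, while $\int\varphi q\ge-\sqrt{\alpha(V)}\ge-s\varepsilon/8$. Hence $\int\varphi\max\{q,0\}\ge s\varepsilon/16$, and the Cauchy--Schwarz inequality completes the proof.
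\end{proof}

Next we show that higher harmonics create little anisotropy on a hyperplane. Let $\dim V=k\ge3$. For $x\in\PP(V)$, let $\pi_xf$ be the $H_1(x^\perp)$-component of the restriction of $f$ to $\PP(x^\perp)$. Its norm is taken with respect to $\sigma_{x^\perp}$.

\begin{lemma}\label{lem:higher}
If $h$ is a bounded Borel function on $\PP(V)$ with $h_0=h_1=0$, then
\[
\int\|\pi_xh\|^2\,d\sigma_V(x)\le\frac{C\|h\|^2}{k^2}.
\]
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_d$ be an orthonormal basis of $H_1(V)$. A traceless operator on $x^\perp$ extends by zero to a traceless operator on $V$. By \eqref{eq:norm}, this extension does not increase the norm of the quadratic form. Therefore
\[
\|\pi_xh\|^2\le\sup_{q\in H_1(V),\ \|q\|\le1}\big(R(hq)(x)\big)^2=\sum_i\big(R(hq_i)(x)\big)^2 .
\]
Each $hq_i$ has mean zero, and $\sum_iq_i^2=d\le k^2$ pointwise. Using the eigenvalues of $R$, we get
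\[
\int\|\pi_xh\|^2\,d\sigma_V\le\frac1{(k-1)^2}\sum_{i,i'}\langle h,q_iq_{i'}\rangle^2+\frac{16\|h\|^2}{k^2}.
\]

The products $q_iq_{i'}$ lie in $H_0\oplus H_1\oplus H_2$. Hence the double sum equals
\[
\iint h_2(y)\,h_2(z)\,Z_1(y,z)^2\,d\sigma_V(y)\,d\sigma_V(z),
\]
where $Z_l$ is the reproducing kernel of $H_l$. By the Funk--Hecke formula, $Z_1^2$ acts on $H_2$ as a scalar. Since $\|Z_l(y,\cdot)\|^2=\dim H_l$, Lemma \ref{lem:quad} shows that this scalar is
\[
\frac{\langle Z_1(y,\cdot)^2,Z_2(y,\cdot)\rangle}{\dim H_2}\le\frac{\|Z_1(y,\cdot)\|_4^2}{\sqrt{\dim H_2}}\le\frac{9\dim H_1}{\sqrt{\dim H_2}}\le45 .\qedhere
\]
\end{proof}

For a Borel set $B$ and parameters $\lambda\ge1$, $\Lambda\ge0$, define
\begin{equation}\label{eq:potential}
\Psi(V)=\int\varphi\,d\sigma_V-\lambda\,\alpha(V)-\Lambda\,\sigma_V(B).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\dim V=k\ge3$ and $\Lambda\sigma_V(B)\le1$. There are $q\in H_1(V)$ and a function $r\ge0$ such that
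\[
\Psi(x^\perp)\ge\Psi(V)+q(x)-r(x)\qquad\text{for almost every }x\in\PP(V),
\]
and, with an absolute constant $C_0$,
\[
\|q\|\le\frac{C_0(\lambda+\sqrt\Lambda)}{k},\qquad\int r\,d\sigma_V\le\frac{C_0(\lambda+\sqrt\Lambda)}{k^2}.
\]
\end{lemma}

\begin{proof}
On $\PP(V)$, write $\varphi=\varphi_0+T+h$ with $T=\varphi_1$. Then $\|T\|,\|h\|\le1$, and Lemma \ref{lem:quad} gives $\|T\|_4\le3$ and $\|h\|_4\le4$. The restriction of $T$ to $x^\perp$ is a quadratic form, so $\pi_xT=T-RT(x)$. Expanding $\alpha(x^\perp)=\|\pi_xT+\pi_xh\|^2$, we obtain
\[
\alpha(x^\perp)\le R(T^2+2Th)(x)-2\,RT(x)\,Rh(x)+\|\pi_xh\|^2 .
\]
Put $F=\varphi-\lambda(T^2+2Th)-\Lambda\one_B$. Then
\[
\Psi(x^\perp)\ge RF(x)-2\lambda\,|RT(x)\,Rh(x)|-\lambda\|\pi_xh\|^2 .
\]
We have $F_0=\Psi(V)$. Also $\|F\|\le C(\lambda+\sqrt\Lambda)$, because $\|\Lambda\one_B\|^2\le\Lambda$. Take
\[
q=-\frac{F_1}{k-1},\qquad r(x)=|RF(x)-F_0-q(x)|+2\lambda\,|RT(x)\,Rh(x)|+\lambda\|\pi_xh\|^2 .
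\]
The required bounds follow from \eqref{eq:radon}, the Cauchy--Schwarz inequality and Lemma \ref{lem:higher}.
\end{proof}

\section{Basis-free sets lie in quadratic cones up to small measure}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $n_0$ such that the following holds for $n\ge n_0$ and $\F\in\{\R,\CC\}$. If a measurable set $A\subset\PP(\F^n)$ satisfies
\begin{equation}\label{eq:hyp}
\sigma(A\setminus\mathcal C_Q)\ge\varepsilon\qquad\text{for every self-adjoint $Q$ with }\Tr Q=0,
\end{equation}
then $A$ contains an orthonormal basis of $\F^n$.
\end{theorem}

\begin{proof}
We may assume that $A$ is a countable union of compact sets. Clearly $\sigma(A)\ge\varepsilon$. Let $\lambda$ and $\theta$ be given by Lemma \ref{lem:half}. Choose an integer $m\ge3$ such that
\begin{equation}\label{eq:m}
\frac{2C_0(\lambda+\sqrt{2m})}{\theta m}\le\frac\varepsilon4,
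\end{equation}
and put $\Lambda=2m$ and $\eta=\varepsilon/(16\Lambda)$. Let $J$ and $j\le J$ be given by Theorem \ref{thm:absorb} with $\rho=\varepsilon$. Finally, choose $L$ so that a binomial random variable with parameters $L$ and $1/J$ is less than $m$ with probability at most $\eta$. All these parameters, and the implied constants below, are bounded in terms of $\varepsilon$.

\smallskip
\noindent\emph{Step 1: an almost isotropic density on $A$.}
The functional $\int\varphi\,d\sigma-\lambda\|\varphi_1\|^2$ is weakly continuous on the weakly compact convex set $\{0\le\varphi\le\one_A\}\subset L^2(\sigma)$. Let $\varphi$ be a maximizer, represented by a Borel function with $0\le\varphi\le\one_A$ everywhere. Differentiating along the segment from $\varphi$ to the indicator of $A\cap\{\varphi_1\le0\}$ gives
\[
\int\varphi\,d\sigma-2\lambda\|\varphi_1\|^2=\int\varphi\,(1-2\lambda\varphi_1)\,d\sigma\ge\int_{A\cap\{\varphi_1\le0\}}(1-2\lambda\varphi_1)\,d\sigma\ge\varepsilon .
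\]
The last inequality is \eqref{eq:hyp} for the form $-\varphi_1$. Let $\Psi_0$ denote \eqref{eq:potential} without its last term. We have shown that $\Psi_0(\F^n)\ge\varepsilon$.

\smallskip
\noindent\emph{Step 2: reserving absorbers.}
Let $U_1,\dots,U_L$ be uniformly random mutually orthogonal $j$-dimensional subspaces, and let $W$ be the orthogonal complement of their sum. Let $\mathcal G$ be the event that all $U_i$ are good. Let $B$ be the set of lines in $W$ that are absorbed by fewer than $m$ of the $U_i$.

Denote by $p$ the probability that a random $j$-dimensional subspace is good. For a random $j$-dimensional subspace of $x^\perp$, denote by $p(x)$ the probability that it is good, and by $a(x)\le p(x)$ the probability that it absorbs $x$. By Theorem \ref{thm:absorb}, $a(x)\ge1/J$ outside a set of measure at most $\eta$. In particular, $p\ge1/(2J)$. Lemma \ref{lem:indep} gives
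\[
\Pr(\mathcal G)=p^L+O(1/n),\qquad\int|p(x)-p|\,d\sigma(x)=O(1/n).
\]

Now choose a uniformly random line $x$ in $W$. Equivalently, choose $x$ first and then the spaces $U_i$ in $x^\perp$. Applying Lemma \ref{lem:indep} in $x^\perp$, we get
\[
\EE\big[\one_{\mathcal G}\,\sigma_W(B)\big]=\int\sum_{i<m}\binom Li a(x)^i\big(p(x)-a(x)\big)^{L-i}\,d\sigma(x)+O(1/n).
\]
The integrand never exceeds $p(x)^L$. When $a(x)\ge1/J$, it is at most $\eta\,p(x)^L$ by the choice of $L$. Therefore
\[
\EE[\sigma_W(B)\mid\mathcal G]\le2\eta+O(1/n).
\]

The space $W$ is obtained from $\F^n$ by passing $jL$ times to a random hyperplane. Lemma \ref{lem:step} with $\Lambda=0$ shows that the positive part of $\Psi_0(\F^n)-\Psi_0(W)$ has expectation $O(1/n)$. The same holds after conditioning on $\mathcal G$, since $\Pr(\mathcal G)$ is bounded below. Thus, for large $n$,
\[
\EE[\Psi(W)\mid\mathcal G]\ge\varepsilon-2\Lambda\eta-O(1/n)\ge\frac{3\varepsilon}4 .
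\]
Fix good spaces $U_1,\dots,U_L$ with $\Psi(W)\ge3\varepsilon/4$. This also fixes $B$.

\smallskip
\noindent\emph{Step 3: descent.}
Let $V\subset W$ have dimension $k>m$, and suppose $\Psi(V)\ge\varepsilon/2$. Since $\varphi\le1$, we have
\[
\int\varphi\,d\sigma_V\ge\frac\varepsilon2,\qquad\alpha(V)\le\frac1\lambda,\qquad\sigma_V(B)\le\frac1\Lambda .
\]
Take $q$ and $r$ from Lemma \ref{lem:step}. By Lemma \ref{lem:half}, the set $A\cap\{q\ge0\}$ has $\sigma_V$-measure at least $\theta$. By Markov's inequality for $r$, it contains a line $x$ with
\[
\Psi(V\cap x^\perp)\ge\Psi(V)-\frac{2C_0(\lambda+\sqrt\Lambda)}{\theta k^2}.
\]
Start from $W$ and repeat this step. Since $\sum_{k>m}k^{-2}\le1/m$, condition \eqref{eq:m} shows that the total loss is at most $\varepsilon/4$. Hence $\Psi\ge\varepsilon/2$ throughout. We arrive at a decomposition $W=W'\oplus V$, where $W'$ is good, $\dim V=m$ and $\sigma_V(B)\le1/(2m)$.

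\smallskip
\noindent\emph{Step 4: absorption.}
A random orthonormal basis of $V$ has on average at most $\frac12$ of a vector in $B$. So there is an orthonormal basis $x_1,\dots,x_m$ of $V$ that avoids $B$. Each $x_t$ is absorbed by at least $m$ of the spaces $U_i$, so we can assign distinct absorbers to these vectors greedily. After renumbering,
\[
\F^n=W'\oplus(U_1\oplus x_1)\oplus\dots\oplus(U_m\oplus x_m)\oplus U_{m+1}\oplus\dots\oplus U_L .
\]
Every summand is good, and hence so is $\F^n$.
\end{proof}

The uniform measure on an orthonormal basis is isotropic. In high dimensions we obtain the following converse.

\begin{corollary}\label{cor:iso}
For every $\varepsilon\in(0,1)$ and all sufficiently large $n$, a measurable set $A\subset\PP(\F^n)$ contains an orthonormal basis in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ carries an isotropic probability measure whose density with respect to $\sigma$ is at most $1/\varepsilon$;
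\item[(b)] $\sigma(A)\ge\varepsilon$, and $A$ is invariant under a group of linear isometries acting irreducibly on $\F^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), apply Lemma \ref{lem:half} with $\varphi$ equal to $\varepsilon$ times the density. This gives \eqref{eq:hyp} with $\theta$ in place of $\varepsilon$. In case (b), the eigenspaces of $\int_Axx^*\,d\sigma(x)$ are invariant under the group. This operator is therefore scalar, and (a) applies to the density $\one_A/\sigma(A)$.
\end{proof}

\begin{remark}
Neither the exceptional set in \eqref{eq:main} nor the bound on the density in Corollary \ref{cor:iso}(a) can be dropped. Consider the union of sufficiently small equal caps around the $n+1$ lines through the vertices of a regular simplex. It contains no orthogonal pair. Yet the uniform measure on it is isotropic, so it lies in no cone $\mathcal C_Q$, even up to a null set.
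\end{remark}

\section{The colorable part of complex projective space}\label{sec:KS}

Let $M_n(\F)$ be the supremum of the measures of basis-free sets in $\PP(\F^n)$. Let $\kappa_n(\F)$ be the supremum of $\sigma(A_0\cup A_1)$ over partial Kochen--Specker colorings. A set without orthogonal pairs meets every orthonormal basis at most once, so its measure is at most $1/n$. Together with Theorem \ref{thm:main}, this gives, over both fields,
\begin{equation}\label{eq:reduce}
\sup_Q\sigma(\mathcal C_Q)\le M_n(\F)\le\kappa_n(\F)\le M_n(\F)+\frac1n\le\sup_Q\sigma(\mathcal C_Q)+o(1).
\end{equation}
Over $\CC$, the largest cone can be found from the following classical inequality \cite{G}.

\begin{theorem}[Gr\"unbaum]\label{thm:grunbaum}
A closed halfspace containing the centroid of a convex body in $\R^d$ contains at least the fraction $\big(\frac d{d+1}\big)^d$ of its volume.
\end{theorem}

\begin{theorem}\label{thm:KS}
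We have
\[
\lim_{n\to\infty}M_n(\CC)=\lim_{n\to\infty}\kappa_n(\CC)=1-\frac1e .
\]
In particular, the coloring \eqref{eq:coloring} of $\PP(\CC^n)$ is asymptotically optimal.
\end{theorem}

\begin{proof}
Let $Q\ne0$ be self-adjoint with eigenvalues $\mu_1,\dots,\mu_n$ summing to zero, and use coordinates in an eigenbasis. For a uniformly random unit vector $x\in\CC^n$, the point $(|x_1|^2,\dots,|x_n|^2)$ is uniformly distributed in the standard $(n-1)$-dimensional simplex. The inequality $\sum\mu_i|x_i|^2\ge0$ defines a closed halfspace that contains the centroid of this simplex. By Theorem \ref{thm:grunbaum},
\[
\sigma(\mathcal C_Q)\le1-\Big(1-\frac1n\Big)^{n-1}.
\]
Equality holds for $Q=e_1e_1^*-\frac1nI$, whose cone is the set $A_0$ in \eqref{eq:coloring}. The theorem now follows from \eqref{eq:reduce}.
\end{proof}

\begin{remark}
Theorem \ref{thm:absorb} is proved by compactness, so we obtain no rate of convergence in \eqref{eq:main} and no exact values in a fixed dimension. Our results also concern measurable sets only. They show that the limiting constant $1/e$ in Simmons's bound \cite{S} on the uncolored fraction is sharp for measurable colorings of the whole space, but they do not decide whether finite Kochen--Specker sets can approach it.
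\end{remark}

\end{document}
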